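\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\e}{\mathfrak{e}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\SL}{SL}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title[A short proof of the converse theorem]{A short proof of the converse theorem for Borcherds products on $X_0(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bruinier and Schwagenscheidt characterized the generalized Borcherds products for $\Gamma_0(N)$ by their divisors. We give a proof that needs neither eta products nor the Serre--Stark theorem. Existence comes down to inverting a Gram matrix, and uniqueness to the fact that a product without zeros and poles is constant. We also shorten the proof of their $L$-function criterion for the finiteness of multiplier systems.
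\end{abstract}

\maketitle

\section{Introduction}

The Borcherds lift \cite{Bo1} produces modular forms on orthogonal groups of signature $(2,n)$ whose divisors are combinations of Heegner divisors. A converse theorem asserts that all forms with such divisors arise in this way. For $n\geq 2$ this is known for a large class of lattices, see \cite{Br}. For $n=1$ weakly holomorphic inputs do not suffice. However, Bruinier and Ono \cite{BO} extended the lift to harmonic Maass forms, and Bruinier and Schwagenscheidt \cite{BS2} proved a converse theorem for the extended lift on $X_0(N)$. In this note we deduce their theorem by elementary arguments from the construction of the lift and the basic existence theory of harmonic Maass forms. We begin with the statements.

\subsection{The weak converse theorem}
Fix a positive integer $N$. Let $L'$ be the lattice of integral binary quadratic forms $\lambda=AX^2+BXY+CY^2$ with $N\mid A$, equipped with $Q(\lambda)=(B^2-4AC)/4N$. It is the dual of the even lattice $L$ cut out by $2N\mid B$. The map $\lambda\mapsto B$ identifies $L'/L$ with $D_N=\Z/2N\Z$, where $Q(\gamma)=\gamma^2/4N$ and $(\gamma,\delta)=\gamma\delta/2N$ modulo $\Z$. Put $e(z)=e^{2\pi iz}$. In the Weil representation $\rho_N$ of $\Mp_2(\Z)$ on $\C[D_N]=\bigoplus_\gamma\C\e_\gamma$, the generator $T$ multiplies $\e_\gamma$ by $e(Q(\gamma))$, and $S$ acts as a multiple of the Fourier transform on $D_N$.

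We write $H^+_{1/2,\rho_N}$ for the space of harmonic Maass forms of weight $1/2$ for $\rho_N$ whose image under the operator $\xi=\xi_{1/2}$ of \cite{BF} lies in the space of cusp forms $S_{3/2,\overline\rho_N}$. It contains the spaces $M_{1/2,\rho_N}\subset M^!_{1/2,\rho_N}$ of holomorphic and weakly holomorphic forms. The holomorphic part of $f=\sum_\gamma f_\gamma\e_\gamma\in H^+_{1/2,\rho_N}$ is
\[
\sum_{\gamma\in D_N}\ \sum_{\substack{n\gg-\infty\\ n\equiv\gamma^2\,(4N)}}a_f(n,\gamma)\,e\Big(\frac{n\tau}{4N}\Big)\e_\gamma,
\qquad a_f(n,-\gamma)=a_f(n,\gamma).
\]
Call $f$ \emph{admissible} if all $a_f(n^2,n)$ are real and $a_f(n,\gamma)\in\Z$ for $n<0$. For such $f$ and a suitable $\rho_f\in\R$, the generalized Borcherds product
\[
\Psi(f,z)=e(\rho_fz)\prod_{n\geq1}\big(1-e(nz)\big)^{a_f(n^2,n)}
\]
continues to a meromorphic modular form for $\Gamma_0(N)$. Throughout, such forms may have any real weight and any unitary multiplier system, so their orders at the cusps are real numbers. The divisor of $\Psi(f,z)$ on $Y_0(N)$ is
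\[
Z(f)=\sum_{\gamma\in D_N}\sum_{n<0}a_f(n,\gamma)Z(n,\gamma).
\]
Here $Z(n,\gamma)=Z(n,-\gamma)$ is the Heegner divisor whose pullback to $\H$ is half the sum of the roots in $\H$ of all $\lambda\in L'$ of discriminant $n$ and class $\gamma$.

\begin{Theorem}[\cite{BS2}, Theorem 1.1]\label{converse}
Let $F$ be a meromorphic modular form for $\Gamma_0(N)$ with a unitary multiplier system, of finite or infinite order. Assume that its divisor on $Y_0(N)$ is a linear combination of the $Z(n,\gamma)$, and that its cuspidal divisor is defined over $\Q$ and fixed by the Fricke involution $W_N$. Then there is exactly one admissible $f\in H^+_{1/2,\rho_N}$ such that $F$ is a non-zero constant multiple of $\Psi(f,z)$.
\end{Theorem}

The divisor on $Y_0(N)$ is easy to match, so the work lies in the cusps and in uniqueness. The proof in \cite{BS2} imports a basis of $M_{1/2,\rho_N}$ consisting of theta series. This is a vector valued form of the Serre--Stark theorem \cite{SS}, see \cite[p.~130]{SZ} and \cite[Lemma~2.1]{BS1}. It then evaluates the lifts of the basis as eta products, and counts dimensions using the independence of their divisors.

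We argue differently. By construction, the order of $\Psi(f,z)$ at a cusp is a multiple of the inner product of $f$ with a theta series attached to that cusp. Inner products with linearly independent vectors can be prescribed at will, and this gives existence without evaluating a single lift or inner product. For uniqueness, we note that a holomorphic form orthogonal to these theta series has constant Borcherds products, twisted or not. The exponents of these products include enough Fourier coefficients to force the form to vanish.

\begin{Remark}
\begin{enumerate}
\item The uniqueness assertion implies the basis theorem, which is why we prove the latter (Proposition~\ref{span}) instead of quoting it. This is the only place where the twisted case of \cite[Theorem~6.1]{BO} enters. A reader who grants the basis theorem, as \cite{BS2} does, can skip Lemma~\ref{units} and the proof of Proposition~\ref{span}.
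\item The overall plan of matching the divisor first on $Y_0(N)$ and then at the cusps is that of \cite{BS2}. The theta series of the cusps go back to \cite{Bo1} and are studied for $\Gamma_0(N)$ in \cite[Section~5]{BS1}. Bieker and Kiefer \cite{BK} treat boundary divisors in signature $(2,2)$ by related linear algebra, with invariants of the Weil representation in place of theta series. Lemma~\ref{units} is a variant of \cite[Lemma~3.1]{SZ}.
\end{enumerate}
\end{Remark}

\subsection{Multiplier systems of finite order}
Let $J_0(N)$ be the Jacobian of $X_0(N)$, and let $y(f)$ be the class of $Z(f)-\deg(Z(f))\cdot\infty$ in $J_0(N)(\Q)\otimes\C$. By \cite{SZ}, the space $S_{3/2,\overline\rho_N}$ is the orthogonal sum of Hecke eigenspaces $S_G$. Here $G$ runs through the newforms of weight $2$, level dividing $N$, and Fricke eigenvalue $+1$.

\begin{Theorem}[cf.\ \cite{BS2}, Theorem 1.3]\label{finite}
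For $f\in H^+_{1/2,\rho_N}$ the following are equivalent.
\begin{enumerate}
\item $y(f)=0$.
\item $(\xi f,g)\,L'(G,1)=0$ for all $G$ and all $g\in S_G$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
For admissible $f$, condition (1) says that the divisor defining $y(f)$ is torsion. Under additional normalizations of $f$, Theorem~1.3 of \cite{BS2} lists three more equivalent conditions: the multiplier system of $\Psi(f,z)$ has finite order, its exponents are rational, its exponents are algebraic. Their equivalence with (1) is taken there from \cite[Theorem~6.2]{BO} and the Manin--Drinfeld theorem, and we do not reprove it. What is proved in \cite{BS2} is the link with (2), by following the algebraicity of Fourier coefficients through a Hecke decomposition of $f$. We stay in the Jacobian and need no algebraicity or transcendence results.
\end{Remark}

Section~\ref{s:results} states the results quoted for Theorem~\ref{converse}, and Section~\ref{s:theta} computes the theta series of the cusps. The two theorems are proved in Sections~\ref{s:converse} and~\ref{s:finite}.

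\section{Harmonic Maass forms and their Borcherds products}\label{s:results}

We write $(\cdot,\cdot)$ for the Petersson product, regularized as in \cite{Bo1} where necessary.

\begin{Theorem}[\cite{BF}, Propositions 3.5 and 3.11, Corollary 3.8]\label{BFthm}
Every finitely supported family $a(n,\gamma)=a(n,-\gamma)$, indexed by $n<0$ with $n\equiv\gamma^2\ (4N)$, is the family of coefficients of negative index of some $f\in H^+_{1/2,\rho_N}$. The antilinear map $\xi\colon H^+_{1/2,\rho_N}\to S_{3/2,\overline\rho_N}$ is onto with kernel $M^!_{1/2,\rho_N}$, and
\[
(g,\xi f)=\sum_{\gamma\in D_N}\sum_{n<0}a_g(-n,\gamma)a_f(n,\gamma)\qquad(g\in S_{3/2,\overline\rho_N}).
\]
\end{Theorem}

Taking $g=\xi f$, we see that $f\in M_{1/2,\rho_N}$ if $a_f(n,\gamma)=0$ for all $n<0$. The involution $f(\tau)\mapsto\overline{f(-\overline\tau)}$ of $H^+_{1/2,\rho_N}$ conjugates the Fourier coefficients, so we may take real and imaginary parts coefficientwise.

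For $c\mid N$ we always write $c'=N/c$. Each cusp of $X_0(N)$ has a representative $s=a/c$ with coprime $a,c>0$ and $c\mid N$. The cusps with a given denominator $c$ form one Galois orbit, and $W_N$ interchanges the orbits of $c$ and $c'$. The theta series attached to $s$ is
\[
\Theta_s(\tau)=\sum_{\lambda\in\Lambda_s/\Lambda_s^0}e(Q(\lambda)\tau)\,\e_{\lambda+L}\in M_{1/2,\rho_N},
\]
where $\Lambda_s^0=L\cap\Q(cX-aY)^2$ is the isotropic line of $s$ and $\Lambda_s=\{\lambda\in L':\lambda(a,c)=0\}$ is its orthogonal complement in $L'$.

\begin{Theorem}[\cite{BO}, Theorem 6.1]\label{BOthm}
\leavevmode
\begin{enumerate}
\item For admissible $f$, the product $\Psi(f,z)$ converges for large $\Im(z)$ and continues to a meromorphic modular form for $\Gamma_0(N)$ with divisor $Z(f)$ on $Y_0(N)$. Its order at the cusp $s=a/c$ is the Weyl vector
\begin{equation}\label{weyl}
\ord_s\Psi(f,z)=\frac{\sqrt N}{8\pi\gcd(c,c')}\,(f,\Theta_s).
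\end{equation}
\item Let $\Delta>1$ be a fundamental discriminant and $r^2\equiv\Delta\ (4N)$. If $f\in M_{1/2,\rho_N}$ has real coefficients, then
\[
\Psi_{\Delta,r}(f,z)=\prod_{n\geq1}\prod_{b\,(\Delta)}\big(1-e(nz+b/\Delta)\big)^{(\frac{\Delta}{b})a_f(\Delta n^2,rn)}
\]
continues to a modular form for $\Gamma_0(N)$ with trivial divisor on $X_0(N)$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
In \cite{BO} the coefficients of index $n=0$ are also assumed integral, which makes the weight an integer. Like \cite{BS2}, we drop this and allow real weights.

For the Weyl vector at an arbitrary cusp see \cite[Theorem~7.1]{Bo1} and \cite[Section~5]{BS1}. Our normalization refers to the local parameter at $s$. Namely, after moving $s$ to $\infty$ by $\SL_2(\Z)$, the term of $-4\log|\Psi(f,z)|$ linear in $\Im(z)$ is $\sqrt N(f,\Theta_s)\Im(z)/c'$, and the width of $s$ is $c'/\gcd(c,c')$. We only use that the constant in \eqref{weyl} is positive and depends only on $\{c,c'\}$.
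\end{Remark}

Finally, we recall two standard operations. If $r^2\equiv1\ (4N)$, then multiplication by $r$ is an isometry of $D_N$, so $f\mapsto f^r=\sum_\gamma f_{r\gamma}\e_\gamma$ is a unitary operator on $M_{1/2,\rho_N}$. If $d^2\mid N$, the operator $U_d$ sends a form $g$ for $\rho_{N/d^2}$ to the form for $\rho_N$ whose $\gamma$-component is $g_{\gamma/d}$ if $d\mid\gamma$, and $0$ otherwise. It comes from an intertwiner of unitary representations. Hence its adjoint $U_d^*\colon M_{1/2,\rho_N}\to M_{1/2,\rho_{N/d^2}}$ is given by
\begin{equation}\label{adjoint}
(f|U_d^*)_\delta=\sum_{j\,(d)}f_{d\delta+2Nj/d}.
\end{equation}

\section{The theta series attached to the cusps}\label{s:theta}

For $c\mid N$ we define
\begin{equation}\label{theta}
\theta_c(\tau)=\theta_{N,c}(\tau)=\sum_{\substack{x\in\Z,\ \gamma\in D_N\\ \gamma\equiv-x\,(2c),\ \gamma\equiv x\,(2c')}}e\Big(\frac{x^2\tau}{4N}\Big)\e_\gamma .
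\end{equation}
Replacing $x$ by $-x$ shows that $\theta_c=\theta_{c'}$.

\begin{Lemma}\label{cusp}
We have $\Theta_{a/c}=\theta_c$.
\end{Lemma}

\begin{proof}
By Gauss's lemma, the elements of $\Lambda_{a/c}$ are the forms $(cX-aY)(c'uX+wY)$ with $(u,w)\in\Z^2$. Such a form has discriminant $(cw+c'au)^2$ and middle coefficient $cw-c'au$. The line $\Lambda^0_{a/c}$ is generated by $c'(cX-aY)^2$, that is, by $(u,w)=(c,-ac')$. Since $\gcd(a,c)=1$, the map $(u,w)\mapsto(v,w)=(au,w)$ induces a bijection
\[
\Z^2/\Z(c,-ac')\longrightarrow\Z^2/\Z(c,-c').
\]
Finally, $(v,w)\mapsto(x,\gamma)=(cw+c'v,\,cw-c'v)$ identifies the right-hand side with the range of summation in \eqref{theta}.
\end{proof}

\begin{Lemma}\label{properties}
\leavevmode
\begin{enumerate}
\item The sequences $(a_{\theta_c}(n^2,n))_{n\geq1}$ with $c\mid N$ and $c\leq\sqrt N$ are linearly independent. In particular, so are the corresponding $\theta_c$.
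\item If $r^2\equiv1\ (4N)$, then $f\mapsto f^r$ permutes the $\theta_c$.
\item If $d^2\mid N$ and $c\mid N/d^2$, then $\theta_{N/d^2,c}|U_d=\theta_{N,dc}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The terms $x=n$ and $x=-n$ contribute to $a_{\theta_c}(n^2,n)$ exactly when $c\mid n$ and $c'\mid n$, respectively. So for $c\leq c'$ the first non-zero entry of the sequence is at $n=c$.

(2) For each prime $p$ we have $r\equiv\pm1$ modulo the $p$-part of $2N$. Replacing $\gamma$ by $r\gamma$ in the congruences of \eqref{theta} interchanges the $p$-parts of $c$ and $c'$ at the primes with sign $-1$.

(3) The congruences defining $\theta_{N,dc}$ force $d\mid x$ and $d\mid\gamma$. Dividing them by $d$ gives those defining $\theta_{N/d^2,c}$.
\end{proof}

\section{Proof of Theorem \ref{converse}}\label{s:converse}

\begin{Lemma}\label{constant}
A meromorphic modular form $F$ for $\Gamma_0(N)$ with trivial divisor on $X_0(N)$ is constant.
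\end{Lemma}

\begin{proof}
Passing to $1/F$ if necessary, we may assume that $F$ has weight $\kappa\leq0$. The function $\log|F(z)|+\frac\kappa2\log\Im(z)$ is $\Gamma_0(N)$-invariant and bounded above near the cusps. Its Euclidean Laplacian is $-\frac\kappa2\Im(z)^{-2}\geq0$. It therefore extends to a subharmonic function on the compact surface $X_0(N)$, and so it is constant. Hence $\kappa=0$, and $|F|$ and $F$ are constant.
\end{proof}

The next two statements are needed only for uniqueness.

\begin{Lemma}\label{units}
Let $f\in M_{1/2,\rho_N}$ be non-zero, and suppose that $f|U_p^*=0$ for all primes $p$ with $p^2\mid N$. Then $f_\gamma\neq0$ for some $\gamma$ coprime to $2N$.
\end{Lemma}

\begin{proof}
View $\C[D_N]$ as the space of functions on $D_N$. The span $W$ of the functions $a_f(n,\cdot)$ is also the span of the values of $f$, so it is stable under $\rho_N$.

Let $p\mid2N$ be a prime, and let $P$ be the $p$-primary part of $D_N$, an orthogonal summand. We claim that $W$ is stable under the partial Fourier transform $\mathcal F_P$ along $P$. By the Chinese remainder theorem, some power $R$ of $\rho_N(T)$ acts on the $P$-variable alone, as multiplication by $e(Q)$. Completing the square shows that $R'=\rho_N(S)R\rho_N(S)^{-1}$ is a non-zero multiple of convolution on $P$ with $e(-Q)$. So $RR'R$ is a non-zero multiple of the operator with kernel
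\[
e\big(Q(\gamma)-Q(\gamma-\delta)+Q(\delta)\big)=e\big((\gamma,\delta)\big)\qquad(\gamma,\delta\in P).
\]
This operator is $\mathcal F_P$, which proves the claim.

Now choose $(n,\gamma)$ with $a_f(n,\gamma)\neq0$ such that $\gcd(\gamma,2N)$ has as few distinct prime factors as possible, and suppose that $p$ is one of them. By minimality, the restriction to $\gamma+P$ of any function in $W$ is supported on multiples of $p$. This applies to $\mathcal F_Pa_f(n,\cdot)$. By Fourier inversion, the restriction of $a_f(n,\cdot)$ to $\gamma+P$ is invariant under the annihilator of $pP$ in $P$, which is generated by $2N/p$. Thus
\[
a_f(n,\gamma+2Nj/p)=a_f(n,\gamma)\neq0\qquad\text{for all }j\in\Z.
\]
In particular $Q(\gamma+2N/p)-Q(\gamma)=\gamma/p+N/p^2$ is an integer, so $p^2\mid N$. But then \eqref{adjoint} shows that $p\,a_f(n,\gamma)$ is a Fourier coefficient of $f|U_p^*=0$, a contradiction.
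\end{proof}

\begin{Proposition}\label{span}
The series $\theta_c$ with $c\mid N$ span $M_{1/2,\rho_N}$.
\end{Proposition}

\begin{proof}
We use induction on $N$. Suppose that a non-zero $f\in M_{1/2,\rho_N}$ is orthogonal to all $\theta_c$. As the $\theta_c$ have real coefficients, we may assume the same of $f$. If $p^2\mid N$, then $f|U_p^*$ is orthogonal to all $\theta_{N/p^2,c}$ by Lemma~\ref{properties}(3), so it vanishes by induction. Lemma~\ref{units} now provides $(n,\gamma)$ with $a_f(n,\gamma)\neq0$ and $\gcd(\gamma,2N)=1$.

Since $n\equiv\gamma^2\ (4N)$, we can write $n=\Delta m^2$ with $\Delta\equiv1\ (4)$ positive and squarefree, and $m\geq1$ coprime to $2N$. Choose $r$ with $rm\equiv\gamma\ (2N)$. Then $r^2\equiv\Delta\ (4N)$ and
\[
a_f(\Delta m^2,rm)\neq0.
\]
Keeping $\Delta$ and $r$ fixed, we take $m\geq1$ minimal with this property.

If $\Delta>1$, the Gauss sum $\sum_b(\frac\Delta b)e(b/\Delta)=\sqrt\Delta$ gives
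\[
\Psi_{\Delta,r}(f,z)=1-\sqrt\Delta\,a_f(\Delta m^2,rm)\,e(mz)+\cdots.
\]
This form is not constant, yet its divisor is trivial by Theorem~\ref{BOthm}(2). If $\Delta=1$, then $\Psi(f^r,z)$ has the non-zero exponent $a_f(m^2,rm)$, so it is not constant. Yet $f^r$ is orthogonal to all $\theta_c$ by Lemma~\ref{properties}(2), so the divisor is trivial by \eqref{weyl} and Lemma~\ref{cusp}. Both cases contradict Lemma~\ref{constant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Write the divisor of $F$ on $Y_0(N)$ as a finite sum $\sum a(n,\gamma)Z(n,\gamma)$ with $a(n,\gamma)=a(n,-\gamma)$. The form $NX^2+\gamma XY+\frac{\gamma^2-n}{4N}Y^2$ is primitive in $L'$, so the order of $F$ at its root in $\H$ is $\sum_{k\geq1}a(k^2n,k\gamma)$. By descending induction on $|n|$, the $a(n,\gamma)$ are integers and are determined by $F$.

\emph{Existence.} By Theorem~\ref{BFthm} there is an $f_1\in H^+_{1/2,\rho_N}$ with real coefficients such that $a_{f_1}(n,\gamma)=a(n,\gamma)$ for $n<0$. By hypothesis, the order of $F$ at a cusp with denominator $c$ is a real number $m_c$ depending only on $c$, and $m_c=m_{c'}$. Let $c$ and $d$ run through the divisors of $N$ up to $\sqrt N$. The numbers $(f_1,\theta_c)$ and $(\theta_d,\theta_c)$ are real, for instance by \eqref{weyl}. The Gram matrix $\big((\theta_d,\theta_c)\big)_{d,c}$ is invertible by Lemma~\ref{properties}(1). Hence there are $x_d\in\R$ such that the admissible form $f=f_1+\sum_dx_d\theta_d$ satisfies
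\[
\frac{\sqrt N}{8\pi\gcd(c,c')}\,(f,\theta_c)=m_c
\]
for these $c$. Both sides are symmetric in $c$ and $c'$, so the equation holds for all $c\mid N$. By Theorem~\ref{BOthm}(1) and Lemma~\ref{cusp}, the forms $F$ and $\Psi(f,z)$ have the same divisor on $X_0(N)$. Their quotient is constant by Lemma~\ref{constant}.

\emph{Uniqueness.} Let $h$ be the difference of two solutions. By the first paragraph $a_h(n,\gamma)=0$ for $n<0$, so $h\in M_{1/2,\rho_N}$. By Proposition~\ref{span}, it is a linear combination of the $\theta_c$ with $c\leq\sqrt N$. Proportional products have the same exponents, so $a_h(n^2,n)=0$ for all $n\geq1$. Lemma~\ref{properties}(1) gives $h=0$.
\end{proof}

\section{Proof of Theorem \ref{finite}}\label{s:finite}

Besides $U_d$ we use the Hecke operators $T_p$ for primes $p\nmid N$ and the index raising operators $V_\ell$ of \cite{EZ}. Their vector valued form is written out in \cite[Section~2]{BS2}. They satisfy
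\begin{equation}\label{xi}
\xi(pf|T_p)=(\xi f)|T_p,\qquad \xi\big(\sqrt\ell\,f|U_dV_\ell\big)=(\xi f)|U_dV_\ell .
\end{equation}
Put $b_f(n)=a_f(n^2,n)$ for integers $n\geq1$, and $b_f(n)=0$ for $n\notin\Z$. The defining formulas specialize to
\begin{equation}\label{exponents}
b_{pf|T_p}(n)=p\,b_f(pn)+\Big(\frac{n^2}{p}\Big)b_f(n)+b_f\Big(\frac np\Big),\qquad
b_{f|U_dV_\ell}(n)=\sum_{t\mid\ell}b_f\Big(\frac{n}{dt}\Big).
\end{equation}
We quote three results.
\begin{enumerate}
\item[(a)] If $G$ has level $M$, it corresponds to a newform $g_G\in S_{3/2,\overline\rho_M}$ with the same Hecke eigenvalues. The forms $g_G|U_dV_\ell$ with $d^2\ell=N/M$ are a basis of $S_G$, see \cite{SZ}.
\item[(b)] We have $y(f)=0$ for $f\in M^!_{1/2,\rho_N}$. This is the Gross--Kohnen--Zagier theorem in the form given by Borcherds, see \cite{Bo2} and \cite{BO}. By Theorem~\ref{BFthm}, the rule $\Phi_N(\xi f)=y(f)$ therefore defines an antilinear map $\Phi_N\colon S_{3/2,\overline\rho_N}\to J_0(N)(\Q)\otimes\C$.
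\item[(c)] If $g_G$ is normalized to have real coefficients, then $\Phi_M(g_G)$ lies in $J_0(M)(\Q)\otimes\R$, and its N\'eron--Tate height is a positive multiple of $L'(G,1)$. This is the Gross--Zagier formula in the form of \cite[Theorem~1.5]{BY}. Thus $\Phi_M(g_G)=0$ if and only if $L'(G,1)=0$.
\end{enumerate}

For $tM\mid N$ let $\pi_t\colon X_0(N)\to X_0(M)$ be the map induced by $z\mapsto tz$. The first identity below is well known. For its multiplicative version see \cite[Theorem~3.1]{JKK}.

\begin{Lemma}\label{equivariance}
For $g\in S_{3/2,\overline\rho_M}$, $d^2\ell=N/M$ and $p\nmid N$ we have
\[
\Phi_M(g|T_p)=T_p\Phi_M(g),\qquad \Phi_N(g|U_dV_\ell)=\sqrt\ell\,\sum_{t\mid\ell}\pi_{dt}^*\Phi_M(g).
\]
\end{Lemma}

\begin{proof}
Admissible forms span $H^+_{1/2,\rho_M}$, so we may assume that $g=\xi f$ with $f$ admissible. Then $pf|T_p$ and $f|U_dV_\ell$ are admissible. By \eqref{exponents}, their Borcherds products agree with
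\[
\Psi(f,pz)\prod_{j=0}^{p-1}\Psi\Big(f,\frac{z+j}{p}\Big)\qquad\text{and}\qquad\prod_{t\mid\ell}\Psi(f,dtz),
\]
respectively, up to factors of the form $C\,e(\alpha z)$ with $C\neq0$. Such factors have no zeros or poles on $\H$. Hence $Z(pf|T_p)=T_pZ(f)$ and $Z(f|U_dV_\ell)=\sum_{t\mid\ell}\pi_{dt}^*Z(f)$. Cuspidal divisors of degree $0$ are torsion by the Manin--Drinfeld theorem, so the same identities hold with $y$ in place of $Z$. Now apply \eqref{xi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $G$ have level $M$, and put $y_G=\Phi_M(g_G)$. By Lemma~\ref{equivariance}, this point lies in the $G$-eigenspace of the operators $T_p$ with $p\nmid N$. Moreover, $\Phi_N$ maps the basis (a) of $S_G$ to the vectors
\begin{equation}\label{images}
\sqrt\ell\,\sum_{t\mid\ell}\pi_{dt}^*y_G\qquad(d^2\ell=N/M).
\end{equation}
If $L'(G,1)=0$, they all vanish by (c).

If $L'(G,1)\neq0$, then $y_G\neq0$. By Atkin--Lehner theory \cite{AL}, the homomorphism
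\[
\sum_t\pi_t^*\colon\prod_{t\mid N/M}J_0(M)^{\mathrm{new}}\longrightarrow J_0(N)
\]
has finite kernel, so the $\pi_t^*y_G$ are linearly independent. The smallest index $dt$ occurring in \eqref{images} is $d$, so these vectors are linearly independent as well. Thus $\Phi_N$ is injective on $S_G$.

The $\pi_t^*$ commute with the $T_p$, so the spaces $\Phi_N(S_G)$ lie in distinct Hecke eigenspaces. It follows that
\[
\ker\Phi_N=\bigoplus_{L'(G,1)=0}S_G .
\]
Condition (1) says that $\xi f$ belongs to the left-hand side. Since the $S_G$ are mutually orthogonal, condition (2) says that it belongs to the right-hand side.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} A. O. L. Atkin and J. Lehner, \emph{Hecke operators on $\Gamma_0(m)$}, Math. Ann. 185 (1970), 134--160.

\bibitem{BK} P. Bieker and P. Kiefer, \emph{A converse theorem for Borcherds products in signature $(2,2)$}, arXiv:2407.06610.

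\bibitem{Bo1} R. E. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. 132 (1998), 491--562.

\bibitem{Bo2} R. E. Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher dimensions}, Duke Math. J. 97 (1999), 219--233.

\bibitem{Br} J. H. Bruinier, \emph{On the converse theorem for Borcherds products}, J. Algebra 397 (2014), 315--342.

\bibitem{BF} J. H. Bruinier and J. Funke, \emph{On two geometric theta lifts}, Duke Math. J. 125 (2004), 45--90.

\bibitem{BO} J. H. Bruinier and K. Ono, \emph{Heegner divisors, $L$-functions and harmonic weak Maass forms}, Ann. of Math. 172 (2010), 2135--2181.

\bibitem{BS1} J. H. Bruinier and M. Schwagenscheidt, \emph{Algebraic formulas for the coefficients of mock theta functions and Weyl vectors of Borcherds products}, J. Algebra 478 (2017), 38--57.

\bibitem{BS2} J. H. Bruinier and M. Schwagenscheidt, \emph{A converse theorem for Borcherds products on $X_0(N)$}, arXiv:1806.09577.

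\bibitem{BY} J. H. Bruinier and T. Yang, \emph{Faltings heights of CM cycles and derivatives of $L$-functions}, Invent. Math. 177 (2009), 631--681.

\bibitem{EZ} M. Eichler and D. Zagier, \emph{The theory of Jacobi forms}, Progr. Math. 55, Birkh\"auser, 1985.

\bibitem{JKK} D. Jeon, S.-Y. Kang and C. H. Kim, \emph{Hecke equivariance of generalized Borcherds products of type $O(2,1)$}, arXiv:2208.03924.

\bibitem{SS} J.-P. Serre and H. M. Stark, \emph{Modular forms of weight $1/2$}, in: Modular functions of one variable VI, Lecture Notes in Math. 627, Springer, 1977, 27--67.

\bibitem{SZ} N.-P. Skoruppa and D. Zagier, \emph{Jacobi forms and a certain space of modular forms}, Invent. Math. 94 (1988), 113--146.

\end{thebibliography}

\end{document}
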